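\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\CT}{{\operatorname{CT}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Lbar}{{\overline L}}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}

\begin{document}

\title[Fisher's formula]{A short proof of Fisher's formula
for the Cassels-Tate pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

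\begin{abstract}
Fisher has expressed the Cassels-Tate pairing of two binary quartics
as a product of Hilbert symbols. We give a short proof of his formula.
In place of his $K3$ surface and its $(2,2,2)$-form, we expand two
squares in a cubic algebra and read off one coefficient of each.
\end{abstract}

\maketitle

\section{Introduction}

A $2$-descent on an elliptic curve $E$ over a number field $K$ bounds
the rank of $E(K)$ by means of the exact sequence
\[ 0 \to E(K)/2E(K) \to S^{(2)}(E/K) \to \Sha(E/K)[2] \to 0. \]
The pairing of Cassels \cite{CaIV}, now called the Cassels-Tate pairing,
\[ \langle~,~\rangle_{\CT} : S^{(2)}(E/K) \times S^{(2)}(E/K)
   \to \tfrac{1}{2}\Z/\Z, \]
detects which elements of the $2$-Selmer group lift to the $4$-Selmer
group. An explicit formula for it therefore gives a way to sharpen
the bound.

Cassels \cite{Ca98} gave a formula in terms of tangents to conics
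over the fields generated by the points of order $2$. Proofs that it
computes $\langle~,~\rangle_{\CT}$ appear in \cite{FSS} and \cite{SS}.
Building on a method of Donnelly \cite{D}, Fisher \cite[Theorem 3.1]{F}
found a formula that needs only three binary quartics whose classes
add up to zero. As far as we know, his is the only proof of this
formula in the literature. It uses a twisted addition law to define a
$K3$ surface in $\PP^1 \times \PP^1 \times \PP^1$, determines the
$(2,2,2)$-form of this surface and its discriminants, and passes
to a $(2,2)$-curve of which two of the given curves are quadratic
twists. Fisher and Yan \cite{FY} take the same route in genus $2$.

The purpose of these constructions is to show that the four zeros of
a certain quadratic form, on a genus one curve, fall into two conjugate
pairs with prescribed divisor classes. In this article we find the
two pairs directly (Section~\ref{sec:div}). The passage from such
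pairs to Hilbert symbols (Section~\ref{sec:ctp}) follows the strategy
of Donnelly and Fisher, as set out in \cite{F}, but we assume none of
the results proved there. Apart from the definition of the pairing,
we quote two standard facts about binary quartics, both of which are
also quoted in \cite{F}.

\section{Binary quartics}
\label{sec:bq}

Throughout, $K$ is a number field, $M_K$ is its set of places, and
$I,J \in K$ satisfy $4I^3 \neq J^2$. We put
\[ E : y^2 = x^3 - 27Ix - 27J, \qquad
   L = K[\varphi] = K[X]/(X^3 - 3IX + J). \]
Consider a binary quartic
$g = ax^4 + bx^3z + cx^2z^2 + dxz^3 + ez^4$ over $K$ with invariants
$I$ and $J$, that is, with
\[ I = 12ae - 3bd + c^2, \qquad
   J = 72ace - 27ad^2 - 27b^2e + 9bcd - 2c^3. \]
Since $4I^3 \neq J^2$, it has no repeated factor. In particular it is
not a square in $\Kbar[x,z]$. Its Hessian is
\begin{align*}
 h = (3b^2 - 8ac)x^4 &+ 4(bc - 6ad)x^3z + 2(2c^2 - 24ae - 3bd)x^2z^2 \\
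     &+ 4(cd - 6be)xz^3 + (3d^2 - 8ce)z^4.
\end{align*}
In the notation of \cite{F} we set
\[ G = \frac{4\varphi g + h}{3}, \qquad z(g) = G(1,0), \qquad
   H = \frac{1}{12}\frac{\partial^2 G}{\partial x^2}
       + \frac{2}{9}(I - \varphi^2)z^2. \]
The first fact we quote is the identity
\begin{equation}
\label{square}
 H^2 = z(g)\,G
\end{equation}
in $L[x,z]$. It comes from \cite{CF}, and can be checked by multiplying
out.

Let $C$ be the genus one curve $y^2 = g(x,z)$, where $x,y,z$ have
weights $1,2,1$, and let $\iota$ be its involution $y \mapsto -y$.
Points and divisors are taken over $\Kbar$ unless we say otherwise.
We write $(w)$ for the divisor of zeros on $C$ of a form $w$, and put
$F = (z)$. Then $(w) \sim nF$ if $w$ has weight $n$. Also
$R + \iota R \sim F$ for every point $R$, so $\iota$ acts as $-1$ on
$\Pic^0 C$.

The second fact is that there is a $K$-morphism $\nu : C \to E$, with
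$x$-coordinate $3h/(4g)$, that makes $C$ a $2$-covering of $E$; see
\cite{Weil}, \cite{AKM}, or \cite[Section 4]{Cr}. This means that
$\nu = 2\psi$ for some isomorphism $\psi : C \to E$ over $\Kbar$.
We call $g$ {\em everywhere locally soluble} if
$C(K_v) \neq \emptyset$ for all $v \in M_K$, and in that case
$[g] \in S^{(2)}(E/K)$ denotes the class of $(C,\nu)$.

We identify $\Pic^0 C$ with $E$ by $[R - R'] \mapsto \psi(R) - \psi(R')$.
This respects the Galois action, since the conjugates of $\psi$ differ
from $\psi$ by translations. The point $W = \psi^{-1}(0)$ is a pole of
$h/g$, so $W = \iota W$ and $F \sim 2W$. Hence for all $R \in C$,
\begin{equation}
\label{nu}
 \nu(R) = [2R - F] = [R - \iota R].
\end{equation}
Thus $R = (x:y:z)$ has $\nu(R) \neq 0$ precisely when $y \neq 0$, and
then the $x$-coordinate $\xi$ of $\nu(R)$ satisfies
\begin{equation}
\label{xi}
 \xi + 3\varphi = \frac{9\,G(x,z)}{4\,g(x,z)}.
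\end{equation}
The objects attached to a quartic $g_i$ will be written
$G_i$, $H_i$, $C_i$ and $\nu_i$.

\section{Statement of results}
\label{sec:stat}

We identify $\frac{1}{2}\Z/\Z$ with $\{\pm 1\}$, and write $(~,~)_v$
for the quadratic Hilbert symbol of $K_v$.

\begin{Theorem}[Fisher]
\label{thm:main}
Let $g_1,g_2,g_3$ be binary quartics over $K$, each everywhere locally
soluble and with invariants $I$ and $J$. Assume that $g_2(1,0) \neq 0$
and that $m \in L^\times$ satisfies $m^2 = z(g_1)z(g_2)z(g_3)$. Define
quadratic forms $\alpha_1,\beta_1,\gamma_1 \in K[x,z]$ by
\[ \frac{z(g_2)z(g_3)}{m}\,H_1
   = \alpha_1 + \beta_1\varphi + \gamma_1\varphi^2. \]
Then $\gamma_1 \neq 0$, and
\begin{equation}
\label{formula}
 \langle [g_1],[g_2] \rangle_{\CT}
   = \prod_{v \in M_K} \big(g_2(1,0),\gamma_1(x_v,z_v)\big)_v
\end{equation}
for any $x_v,z_v \in K_v$ such that $g_1(x_v,z_v)$ is a square in
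$K_v$ and $\gamma_1(x_v,z_v) \neq 0$.
\end{Theorem}

\begin{Remark}
(i) A smooth curve over $K_v$ has no isolated $K_v$-points. So
suitable $x_v,z_v$ exist, once we know that $\gamma_1 \neq 0$. \\
(ii) Our proof treats every square root $m$ alike, whether or not $E$
has a rational point of order $2$. It also arrives at $g_2(1,0)$
directly. The proof in \cite{F} arrives at $g_3(1,0)$, and then uses
that the pairing is alternating. \\
(iii) All we use about $g_3$ is that $z(g_3) \in K + K\varphi$.
\end{Remark}

\begin{Example}
The curve $571a1$ over $\Q$ is treated in \cite[Example 3.4]{F}, with
\[ g_1 = -11x^4 + 68x^3z - 52x^2z^2 - 164xz^3 - 64z^4, \]
$g_2(1,0) = -4$ and $\gamma_1 = \frac{4}{9}(5x^2 - 16xz - 12z^2)$.
We observe that
\[ g_1 + (x^2 - 3xz - 2z^2)^2
   = -(5x^2 - 16xz - 12z^2)(2x^2 - 6xz - 5z^2). \]
So the four zeros of $\gamma_1$ on $C_1$ form two conjugate pairs,
given by $y = \pm\sqrt{-1}\,(x^2 - 3xz - 2z^2)$. Our task is to
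produce such a splitting in general, and to determine the divisor
classes of the two pairs.
\end{Example}

\section{The Cassels-Tate pairing}
\label{sec:ctp}

We use the homogeneous space definition, in the form given in
\cite[Section 3.1]{PS}. Let $C$ and $C'$ be everywhere locally soluble
torsors under $E$. Represent the class of $C'$ in
$H^1(K,E) = H^1(K,\Pic^0 C)$ by a cocycle $\sigma \mapsto [A_\sigma]$,
where the $A_\sigma$ are divisors of degree $0$ on $C$. Choose a
$2$-cocycle $f$ with values in $\Kbar(C)^\times$ such that
\begin{equation}
\label{cob}
 \divv f_{\sigma,\tau} = A_\sigma + \sigma A_\tau - A_{\sigma\tau},
\end{equation}
and points $P_v \in C(K_v)$ away from the zeros and poles of the
$f_{\sigma,\tau}$. Then $f(P_v)$ defines a class in $\Br(K_v)$, and
\begin{equation}
\label{def:ctp}
 \langle [C],[C'] \rangle_{\CT} = \sum_{v \in M_K} \inv_v f(P_v).
\end{equation}
The sum has finitely many non-zero terms and is independent of all
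choices. The pairing on $S^{(2)}(E/K)$ is obtained by pulling back.
Its values are killed by $2$, so sign conventions play no part.

From now on we keep the hypotheses of Theorem~\ref{thm:main}. We write
$\delta_i = z(g_i)$; these are units in $L$, because $m$ is. We put
\[ a = g_2(1,0), \qquad Q = (1:\sqrt{a}:0) \in C_2, \qquad
   P = \nu_2(Q) = [Q - \iota Q]. \]
Since $a \neq 0$ we have $P \neq 0$. By \eqref{xi}, the $x$-coordinate
$\xi$ of $P$ satisfies $\xi + 3\varphi = 9\delta_2/(4a)$. This is a
unit, so its norm $\xi^3 - 27I\xi - 27J$ is non-zero. Therefore
$P \neq -P$.

The next lemma reduces the theorem to a question over $\Kbar$.
The cocycle calculation in its proof is the quadratic case of
\cite[Lemma 5.1]{F}.

\begin{Lemma}
\label{lem:red}
Suppose that $\gamma_1 \neq 0$, and that $D$ is an effective divisor
of degree $2$ on $C_1$ with
\begin{equation}
\label{D}
 [D - F] = P \qquad \text{and} \qquad D + \iota D = (\gamma_1).
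\end{equation}
Then \eqref{formula} holds.
\end{Lemma}

\begin{proof}
For $\sigma \in \Gal(\Kbar/K)$ define $\chi(\sigma) \in \{0,1\}$ by
$\sigma\sqrt{a} = (-1)^{\chi(\sigma)}\sqrt{a}$. Then
$\sigma P = (-1)^{\chi(\sigma)}P$, and the class of $C_2$ in $H^1(K,E)$
is represented by
\[ \sigma \mapsto [\sigma(\iota Q) - \iota Q] = \chi(\sigma)P. \]

We claim that $\sigma D = \iota^{\chi(\sigma)}D$. The divisor
$D' = \iota^{\chi(\sigma)}\sigma D$ also satisfies \eqref{D}, so
$D' \sim D$ and $D' \le D + \iota D$. If $D'$ and $D$ had no point in
common, we would have $D' = \iota D$, and so $P = -P$. They therefore
share a point. The two remaining points are linearly equivalent, hence
equal, and this proves the claim.

We take $A_\sigma = \chi(\sigma)(D - F)$. By the claim, the right hand
side of \eqref{cob} is zero unless $\chi(\sigma) = \chi(\tau) = 1$,
when it is $D + \iota D - 2F = \divv(\gamma_1/z^2)$. So we may take
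\[ f_{\sigma,\tau} = (\gamma_1/z^2)^{\chi(\sigma)\chi(\tau)}, \]
which is the usual $2$-cocycle of the quaternion algebra
$(a,\gamma_1/z^2)$. Let $P_v = (x_v:y_v:z_v) \in C_1(K_v)$. Moving
$P_v$ slightly does not change $\gamma_1(x_v,z_v)$ modulo squares, so
we may assume that $z_v \neq 0$. Then $\inv_v f(P_v)$ is the Hilbert
symbol $(a,\gamma_1(x_v,z_v))_v$, and \eqref{def:ctp} becomes
\eqref{formula}.
\end{proof}

\section{Constructing the divisor}
\label{sec:div}

Let $\Lbar = L \otimes_K \Kbar$. For $w \in \Lbar[x,z]$ we write
$\ell(w) \in \Kbar[x,z]$ for the coefficient of $\varphi^2$ with respect
to the basis $1,\varphi,\varphi^2$. The map $\ell$ is
$\Kbar[x,z]$-linear, and it kills $G_1$ and the $\delta_i$. For
$r,s,r',s' \in \Kbar[x,z]$ we have
\begin{equation}
\label{rule}
 \ell\big((r + s\varphi)(r' + s'\varphi)\big) = ss'.
\end{equation}
In particular, {\em if $\ell(w) = 0$ then $\ell(w^2)$ is a square}.

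\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify the hypotheses of Lemma~\ref{lem:red}.
Choose $R = (x_0:y_0:z_0) \in C_1(\Kbar)$ with $\nu_1(R) = P$.
By \eqref{nu}, the first condition in \eqref{D} says that $D \sim 2R$.
Since $P \neq 0$ we have $y_0 \neq 0$, and we scale the coordinates of
$R$ so that $g_1(x_0,z_0) = a$. Comparing \eqref{xi} at $R$ and at $Q$
gives $G_1(x_0,z_0) = \delta_2$. So by \eqref{square}, the element
$\eta = H_1(x_0,z_0)$ satisfies $\eta^2 = \delta_1\delta_2$, and is
a unit in $\Lbar$. We put
\[ u = \eta H_1/\delta_1 \in \Lbar[x,z], \qquad
   \rho = m/\eta \in \Lbar^\times. \]
Then $u^2 = \delta_2 G_1$, $\rho^2 = \delta_3$ and
$\rho u = mH_1/\delta_1 = \delta_2\delta_3H_1/m$. The coefficients of
$\varphi$ in $\delta_2$ and $G_1$ are $4a/3$ and $4g_1/3$. Hence
\begin{equation}
\label{three}
 \ell(u^2) = \tfrac{16}{9}\,a\,g_1, \qquad \ell(\rho^2) = 0, \qquad
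 \ell(\rho u) = \gamma_1.
\end{equation}

The first square we expand is
$(H_1 - \eta)^2/\delta_1 = G_1 - 2u + \delta_2$. It gives
\[ -2\,\ell(u) = \ell\big((H_1 - \eta)^2/\delta_1\big). \]
The right hand side vanishes at $(x_0,z_0)$, together with both its
partial derivatives. The binary quadratic form $\ell(u)$ is therefore
equal to $\lambda^2$, for some linear form $\lambda \in \Kbar[x,z]$
vanishing at $(x_0,z_0)$. If $\lambda$ were zero then $\ell(u^2)$, and
so $g_1$, would be a square. Thus $\lambda \neq 0$ and
$(\lambda) = R + \iota R$.

Let $t = \ell(\rho) \in \Kbar$. If $t = 0$ then \eqref{rule} and
$\ell(\rho^2) = 0$ show that $\rho \in \Kbar^\times$. In this case
$\gamma_1 = \rho\lambda^2 \neq 0$, and $D = 2R$ satisfies \eqref{D}.

If $t \neq 0$ then we expand a second square. The element
$w = u - \lambda^2\rho/t$ has $\ell(w) = 0$, so $\ell(w^2)$ is a square.
By \eqref{three},
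\[ \ell(w^2) = \tfrac{16}{9}\,a\,g_1 - \tfrac{2}{t}\,\lambda^2\gamma_1. \]
We write this as $\frac{16}{9}aq^2$, with $q \in \Kbar[x,z]$ a
quadratic form. Since $g_1$ is not a square we have $\gamma_1 \neq 0$,
and on $C_1$ we have
\begin{equation}
\label{factor}
 (y + q)(y - q) = \frac{9}{8at}\,\lambda^2\gamma_1.
\end{equation}
Evaluating at $R$ gives $q(x_0,z_0) = \pm y_0$, and we choose the sign
of $q$ so that $q(x_0,z_0) = y_0$. Then $y - q$ does not vanish at
$\iota R$, so by \eqref{factor} the form $y + q$ vanishes there at
least twice. Hence there is an effective divisor $D$ of degree $2$ with
\[ (y + q) = 2\,\iota R + D, \qquad (y - q) = 2R + \iota D, \]
the second equation being the image of the first under $\iota$.
Adding these and comparing with \eqref{factor} gives
$D + \iota D = (\gamma_1)$. Finally
$2\,\iota R + D \sim 2F \sim 2\,\iota R + 2R$, and so $D \sim 2R$.
\end{proof}

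\begin{Remark}
The calculation has a classical picture behind it. The three
coefficients of $u$, together with $y$, map $C_1$ into the smooth
quadric $\ell(u^2) = \frac{16}{9}ay^2$ in $\PP^3$. By \eqref{three},
the point $(u:y) = (\rho:0)$ lies on this quadric, and the tangent
plane there is $\gamma_1 = 0$. This plane meets the quadric in two
lines, which cut out $D$ and $\iota D$. Obtaining quadrics from the
coefficients of a square in an \'etale algebra is a standard device
in $2$-descent; see for example \cite[Section 2]{FY}. Tangent planes
enter the formula of Cassels \cite{Ca98} as well, but there they are
taken to singular quadrics through the curve. The new observation is
that Fisher's form $\gamma_1$ is also a tangent plane, to the smooth
quadric corresponding to $\pm P$.
\end{Remark}

\begin{thebibliography}{99}
\frenchspacing

\bibitem{AKM}
S.Y. An, S.Y. Kim, D.C. Marshall, S.H. Marshall, W.G. McCallum and
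A.R. Perlis, Jacobians of genus one curves,
{\em J. Number Theory} {\bf 90} (2001), no. 2, 304--315.

\bibitem{CaIV}
J.W.S. Cassels, Arithmetic on curves of genus 1, IV. Proof of the
Hauptvermutung, {\em J. reine angew. Math.} {\bf 211} (1962), 95--112.

\bibitem{Ca98}
J.W.S. Cassels, Second descents for elliptic curves,
{\em J. reine angew. Math.} {\bf 494} (1998), 101--127.

\bibitem{Cr}
J.E. Cremona, Classical invariants and 2-descent on elliptic curves,
{\em J. Symbolic Comput.} {\bf 31} (2001), no. 1-2, 71--87.

\bibitem{CF}
J.E. Cremona and T.A. Fisher, On the equivalence of binary quartics,
{\em J. Symbolic Comput.} {\bf 44} (2009), no. 6, 673--682.

\bibitem{D}
S. Donnelly, {\em Algorithms for the Cassels-Tate pairing},
preprint, 2015 (cited from the account in \cite{F}).

\bibitem{F}
T.A. Fisher, On binary quartics and the Cassels-Tate pairing,
{\em Res. Number Theory} {\bf 8} (2022); arXiv:2208.14977.

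\bibitem{FSS}
T.A. Fisher, E.F. Schaefer and M. Stoll, The yoga of the Cassels-Tate
pairing, {\em LMS J. Comput. Math.} {\bf 13} (2010), 451--460.

\bibitem{FY}
T.A. Fisher and J. Yan, {\em Computing the Cassels-Tate pairing on the
$2$-Selmer group of a genus $2$ Jacobian}, arXiv:2306.06011, 2023.

\bibitem{PS}
B. Poonen and M. Stoll, The Cassels-Tate pairing on polarized abelian
varieties, {\em Ann. of Math.} (2) {\bf 150} (1999), no. 3, 1109--1149.

\bibitem{SS}
H. Shukla and M. Stoll, {\em The Cassels-Tate pairing on $2$-Selmer
groups of elliptic curves}, arXiv:2302.01640, 2023.

\bibitem{Weil}
A. Weil, Remarques sur un m\'emoire d'Hermite,
{\em Arch. Math. (Basel)} {\bf 5} (1954), 197--202.

\end{thebibliography}
\end{document}
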